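# A short proof of the polynomial gap theorem for locally checkable problems on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang proved that, for every $k\ge2$, a locally checkable problem on bounded-degree trees has LOCAL complexity either $O(n^{1/k})$ or $\Omega(n^{1/(k-1)})$, with or without randomness, and that one can decide which. We give a short proof of the full theorem. It uses no pumping lemma, no equivalence relation on trees and no virtual graphs. The hard direction comes down to a union bound and the independence of two distant outputs.

## 1. Introduction

A *locally checkable labeling problem* (LCL) consists of a degree bound $\Delta\ge2$, finite input and output alphabets, a radius $r\ge1$, and a set of allowed labeled radius-$r$ balls. An instance is a tree of maximum degree at most $\Delta$ with an input at each vertex. A solution assigns outputs to the vertices so that every radius-$r$ ball is allowed.

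In the LOCAL model the vertices know the size $n$ of the tree. After $t$ rounds, the output of a vertex is a function of the data at the vertices within distance $t$. These data are the inputs, degrees and port numbers, together with distinct $O(\log n)$-bit identifiers (deterministic model) or private random bits (randomized model). A randomized algorithm may fail with probability at most $1/n$. A problem with an unsolvable instance has infinite complexity.

**Theorem 1 (Chang [5]).** *For every integer $k\ge2$ and every LCL $\mathcal P$ on bounded-degree trees, one of the following holds.*

- *The deterministic and randomized complexities of $\mathcal P$ are $\Omega(n^{1/(k-1)})$.*
- *The deterministic and randomized complexities of $\mathcal P$ are $O(n^{1/k})$.*

*There is an algorithm that, given $k$ and $\mathcal P$, decides which.*

### Previous proofs

Chang and Pettie [6] constructed problems of complexity $\Theta(n^{1/k})$ and proved the gap between $O(\log n)$ and $n^{\Omega(1)}$. Balliu, Brandt, Olivetti and Suomela [3] proved the gap for $k=2$.

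Chang's proof for all $k$ uses the machinery of [6]. It sorts partially labeled trees into types, pumps paths, fixes labels in their middles, duplicates the paths, and carries solutions back through a sequence of virtual graphs. Balliu, Censor-Hillel, Maus, Olivetti and Suomela [4] recast this strategy in terms of label sets and extended it to the CONGEST model.

The most recent self-contained proof I know is Schmid's [11], for a class of problems that allows unbounded degrees. It still uses types and pumping. It treats deterministic algorithms only, and refers to [6, Lemma 15] for randomized ones. A direct combinatorial classification is known for regular trees without inputs [2].

### What is new

The contribution is a simpler proof of the hard direction (Section 4), which extracts a finite certificate from a fast algorithm. It rests on two observations.

1. **No labels need to be fixed.** Earlier proofs fix a label in the middle of every long path, and must then show that all these choices are compatible. We study instead the sets of labels that a subtree *forces* the unmodified algorithm to use. The middle of a long path is independent of its end. So whatever a likely middle label implies about the end already holds unconditionally, with the error multiplied by a constant.
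2. **No pumping is needed.** The certificate is read off the algorithm at a single value of $n$. The running time at that value is a constant, and it sets the path length in the certificate.

Several ingredients are borrowed. Label sets and their products $A\times B$ come from [4]. The idea of looking at the most likely middle label comes from [6]. Independence across a long path is also used, for a different purpose, in [7]. Section 3 is a streamlined form of the known rake-and-compress algorithm [10, 6, 5, 4].

The proof of Theorem 1 quotes only one result, which is classical.

> **Fact (Linial [9]).** In graphs of bounded degree with distinct $O(\log n)$-bit identifiers, a maximal independent set can be computed deterministically in $O(\log^* n)$ rounds.

## 2. Certificates

We first pass to a standard normal form. A *half-edge problem* asks each vertex to put a label from a finite set $\Sigma$ on its half of each incident edge. A *vertex constraint* says which multisets of labels may surround a vertex with a given input. An *edge constraint* says which unordered pairs of labels may appear on an edge.

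**Lemma 2.** *From an LCL $\mathcal P$ one can compute a half-edge problem $\Pi$ with the same instances, such that a solution of either gives a solution of the other in at most $r$ rounds.*

*Proof.* A label is a pair $(x,y)$ of isomorphism types of rooted trees of depth at most $r-1$ and degree at most $\Delta$, with an input and an output at every vertex. An edge must carry $(x,y)$ and $(y,x)$.

A vertex with input $\iota$ and labels $(x_1,y_1),\dots,(x_d,y_d)$ is satisfied if the following holds for some output $o$. The tree $H$ with root labeled $(\iota,o)$ and subtrees $y_1,\dots,y_d$ is an allowed ball, and each $x_j$ equals $H$ without its $j$th subtree, truncated to depth $r-1$.

Given a solution of $\mathcal P$ on $G$, label the half of $vu$ at $v$ with the two components of $G-vu$, rooted at $v$ and at $u$ respectively and truncated to depth $r-1$. This solves $\Pi$.

Conversely, given a solution of $\Pi$, let each vertex output its $o$. By induction on $h\le r-1$, every label describes the two sides of its edge correctly to depth $h$. Indeed, the root of $x_j$ is correct, and its subtrees are truncations of the other $y_{j'}$, which are first entries of labels at the neighbors. Hence $H$ is the true radius-$r$ ball, and it is allowed. ∎

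From now on we work with $\Pi$. Let $q=|\Sigma|$. Adding an unused label if necessary, assume $q\ge2$.

A *list* is a subset of $\Sigma$. Let $\mathcal F$ be a family of lists. A *piece over $\mathcal F$* is a path $P$ of vertices with inputs, together with edges leaving it, so that all degrees are at most $\Delta$. Each leaving edge is one of two kinds:

- a *side edge*, whose inner half carries a list from $\mathcal F$;
- an *exit*, whose outer half is called its *tip*.

A *filling* of $P$ labels the tips and all half-edges at vertices of $P$. It must satisfy the constraints of the vertices of $P$, the edges of $P$ and the exits, and it must respect the lists.

We use three kinds of pieces, named by their number of exits.

- A *0-piece* is one vertex with no exit.
- A *1-piece* is one vertex with one exit. Let $R(P)\subseteq\Sigma$ be the set of tip labels of its fillings.
- A *2-piece of length $\ell$* has $\ell$ vertices, a left exit at the first and a right exit at the last. Let $R(P)\subseteq\Sigma^2$ be the set of pairs of tip labels of its fillings.

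**Definition.** A *$k$-certificate* consists of an integer $\ell\ge1$ and families of lists $\mathcal F_1\subseteq\dots\subseteq\mathcal F_k$ such that:

- **(C0)** Every 0-piece over $\mathcal F_k$ has a filling.
- **(C1)** For $i\le k$, every 1-piece $P$ over $\mathcal F_i$ has $R(P)\in\mathcal F_i$.
- **(C2)** For $i<k$, every 2-piece $P$ of length $\ell$ over $\mathcal F_i$ has $R(P)\supseteq A\times B$ for some $A,B\in\mathcal F_{i+1}$.

## 3. A certificate gives a fast algorithm

**Proposition 3.** *If $\Pi$ has a $k$-certificate, it can be solved deterministically in $O(n^{1/k})$ rounds.*

*Proof.* We delete the tree piece by piece and then fill the pieces in reverse order. When a piece is deleted, its exits are its edges to surviving vertices, and it writes a list on each tip. Its side edges are its edges to vertices deleted earlier, so they already carry lists.

Let $\gamma=\lceil2\ell n^{1/k}\rceil$. Phase $i=1,\dots,k$ runs as follows, with degrees taken in the surviving forest.

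- **Rake, $\gamma$ times.** Delete every vertex of degree at most 1. If two such vertices are adjacent, delete only the one with the smaller identifier. Each deleted vertex is a 0-piece or a 1-piece. A 1-piece $P$ writes $R(P)$ on its tip.
- **Cut, once, if $i<k$.** A *segment* is a path with $\ell+1$ edges whose $\ell$ inner vertices have degree 2. Choose a maximal set of edge-disjoint segments and delete their inner vertices. The inner vertices of each chosen segment form a 2-piece, which writes the lists $A,B$ from (C2) on its tips.

The ends of a chosen segment survive the cut, because both edges at an inner vertex belong to its own segment. By (C1) and (C2), all lists written before the cut of phase $i$ lie in $\mathcal F_i$. So the procedure is well defined, and all lists lie in $\mathcal F_k$.

Each segment shares an edge with at most $2\ell$ others and can be named by the identifiers of its ends. By the Fact, a cut takes $O(\log^*n)$ rounds. All phases together take $O(n^{1/k})$ rounds.

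*Every vertex is deleted.* Suppose that in a phase $i<k$ a component with $m$ vertices is raked down to a nonempty tree $H$ with $L$ leaves, where a single vertex counts as one leaf. Raking never increases the number of leaves, so each of the $\gamma$ rakes deleted at least $L$ vertices of the component. Thus $L\le m/\gamma$.

The edges of $H$ split into fewer than $2L$ maximal paths whose inner vertices have degree 2. A component left by the cut meets each of these paths in a subpath. That subpath has at most $\ell$ edges, since otherwise another segment could have been chosen. So the component has at most $2\ell L\le m/n^{1/k}$ vertices.

At the start of phase $k$, each component therefore has at most $n^{1/k}\le\gamma$ vertices, and the rakes delete it.

*Filling.* Undo the steps in reverse order, which again takes $O(n^{1/k})$ rounds. When a 1-piece or 2-piece is restored, its tips already have labels from the lists it wrote. By the choice of those lists it has a filling with these tip labels, and it adopts one. A 0-piece adopts a filling given by (C0). Every vertex lies in a piece, and every edge is an edge or an exit of a piece. So all constraints hold. ∎

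## 4. A fast algorithm gives a certificate

**Proposition 4.** *Suppose that every instance of $\Pi$ is solvable and that $\Pi$ has no $k$-certificate. If a randomized algorithm $\mathcal A$ solves $\Pi$ on $n$-vertex trees in $t\ge1$ rounds, then $n\le C^k t^{k-1}$, where $C$ depends only on $\Pi$.*

Fix $n$, $t$ and $\mathcal A$ throughout this section, and put
$$\ell=4t+1,\qquad D=\Delta+1.$$

### Smaller trees

We define a random labeling $X$ on every tree $G$ with *at most* $n$ vertices. If $G$ has diameter at least $4t+2$, run $\mathcal A$, telling it that the size is $n$. Otherwise let $X$ be any fixed solution.

Call a vertex *wrong* if $X$ violates its constraint or that of an incident edge. Then
$$\Pr[v\text{ is wrong}]\le 1/n\qquad\text{for every vertex }v.\tag{1}$$
For small diameter this is clear. Otherwise some leaf is at distance at least $2t+1\ge t+2$ from $v$. Attach a path to that leaf to reach exactly $n$ vertices. Neither $v$ nor its neighbors see the change, so (1) follows from the guarantee of $\mathcal A$.

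### Forced lists

A *fragment* is a tree with inputs, port numbers and some dangling edges, again called exits. An *occurrence* of it in $G$ is a copy joined to the rest of $G$ by exactly its exits. A *branch* is a fragment with one exit.

**Definition.** Let $s\ge1$. A list $A$ is *$s$-forced* if there is a branch with at most $s$ vertices such that, at every occurrence of it in a tree with at most $n$ vertices,
$$\Pr[\text{the label of its tip is not in }A]\le s/n.$$
Let $\mathcal F(s)$ be the family of $s$-forced lists. It grows with $s$.

**Lemma 5.** *Let $P$ be a piece over $\mathcal F(s)$.*

- **(a)** *If $P$ is a 0-piece and $Ds<n$, then $P$ has a filling.*
- **(b)** *If $P$ is a 1-piece, then $R(P)\in\mathcal F(Ds)$.*
- **(c)** *If $P$ is a 2-piece of length $\ell$, then $R(P)\supseteq A\times B$ for some $A,B\in\mathcal F(qD\ell s)$.*

*Proof.* Let $P$ have $p$ vertices, and number their ports arbitrarily. Along each side edge attach a branch that forces its list. This gives a fragment $\widehat P$ with at most $p(1+\Delta s)\le Dps$ vertices.

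At an occurrence of $\widehat P$, the labeling $X$ fills $P$ unless a vertex of $P$ is wrong or one of the attached branches misses its list. By (1) and the union bound,
$$\Pr[X\text{ does not fill }P]\le Dps/n.\tag{2}$$

(a) Here $\widehat P$ is itself a tree with fewer than $n$ vertices, and the bound in (2) is less than 1.

(b) Here $\widehat P$ is a branch, and (2) shows that $R(P)$ is $Ds$-forced.

(c) Write $P=v_1\dots v_\ell$. Let $h$ be the half of the edge $v_{2t+1}v_{2t+2}$ at the middle vertex $v_{2t+1}$.

A tree in which $\widehat P$ occurs has diameter at least $\ell+1=4t+2$, so there $X$ is the output of $\mathcal A$. The radius-$t$ ball of $v_{2t+1}$ lies in $\widehat P$. Hence the label $X_h$ has the same distribution at every occurrence. Choose a label $c$ with
$$\Pr[X_h=c]\ge1/q.$$
(If $\widehat P$ is too large to occur at all, any $c$ will do.)

Consider the fillings of $P$ that put $c$ on $h$. Let $A$ be the set of their left tip labels and $B$ the set of their right tip labels. Two such fillings can be spliced: use the first on the left tip and at $v_1,\dots,v_{2t+1}$, and the second elsewhere. So $A\times B\subseteq R(P)$.

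To see that $A$ is forced, close the right exit of $\widehat P$ with a new leaf. This gives a branch with at most $D\ell s+1\le qD\ell s$ vertices. At any occurrence of this branch, let $Y$ be the label of its tip. The vertex that outputs $Y$ is at distance $2t+1$ from $v_{2t+1}$, so **$Y$ and $X_h$ are independent**. If $Y\notin A$ and $X_h=c$, then $X$ does not fill $P$. Therefore, by (2),
$$\Pr[Y\notin A]=\frac{\Pr[Y\notin A\text{ and }X_h=c]}{\Pr[X_h=c]}\le\frac{qD\ell s}{n}.$$
Thus $A\in\mathcal F(qD\ell s)$. The vertex that labels the right tip is also at distance $2t+1$ from $v_{2t+1}$, so the same argument applies to $B$. ∎

### Proof of Proposition 4

Call $s$ *stable* if $\mathcal F(Ds)=\mathcal F(s)$. There are only $2^q$ lists, so the chain
$$\mathcal F(s)\subseteq\mathcal F(Ds)\subseteq\mathcal F(D^2s)\subseteq\cdots$$
has at most $2^q$ strict inclusions. Hence, with $K=D^{2^q}$, every interval $[s,Ks]$ with $s\ge1$ contains a stable number. Choose stable numbers
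$$s_1\in[1,K],\qquad s_{i+1}\in[\,qD\ell s_i,\ KqD\ell s_i\,]\quad(1\le i<k).$$

The families $\mathcal F_i=\mathcal F(s_i)$ are nested. They satisfy (C1) by Lemma 5(b) and stability, and (C2) by Lemma 5(c). Since there is no $k$-certificate, (C0) must fail. Lemma 5(a) now gives
$$n\le Ds_k\le DK\,(KqD\ell)^{k-1}.$$
As $\ell\le5t$, we may take $C=5KqD$. ∎

## 5. Proof of Theorem 1

**The gap.** By Lemma 2 it suffices to treat $\Pi$. If $\Pi$ has a $k$-certificate, Proposition 3 gives a deterministic $O(n^{1/k})$-round algorithm. If it has none, then either some instance is unsolvable, or Proposition 4 gives a randomized lower bound of $\Omega(n^{1/(k-1)})$, valid for all large $n$.

As usual, a deterministic algorithm yields a randomized one. Draw the identifiers at random from $\{1,\dots,n^3\}$; they are distinct except with probability less than $1/n$. So both bounds hold in both models. (Remark 1 covers algorithms that assume a smaller identifier range.)

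**Decidability.** We must decide whether a $k$-certificate exists. There are finitely many chains $\mathcal F_1\subseteq\dots\subseteq\mathcal F_k$. For each chain, (C0) and (C1) are finite checks. It remains to decide whether (C2) holds for some $\ell$.

Let $\mathcal R_{i,\ell}$ be the set of relations $R(P)$ of the 2-pieces of length $\ell$ over $\mathcal F_i$, and let $S_\ell=(\mathcal R_{1,\ell},\dots,\mathcal R_{k-1,\ell})$. Whether (C2) holds for $\ell$ depends only on $S_\ell$.

The 2-pieces of length $\ell+1$ are obtained by appending one vertex, with its input and lists, to those of length $\ell$. The new relation is determined by the old relation and the appended vertex. So $S_\ell$ determines $S_{\ell+1}$ by a computable rule that does not depend on $\ell$. The tuples $S_\ell$ lie in a finite set. Compute $S_1,S_2,\dots$ until a value repeats, and test (C2) on each. ∎

## 6. Two remarks

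**Remark 1 (small identifiers).** The deterministic lower bound holds even when the identifiers are exactly $1,\dots,n$. Put $m=\lfloor n/(q+1)\rfloor$. Repeat Section 4 on trees with at most $m$ vertices, requiring a forced list to contain the tip label for *every* assignment of distinct identifiers. No vertex is ever wrong. So Lemma 5(b) is unchanged, and (a) holds when $Ds\le m$.

In (c), choose $c$ so that, for every set $I$ of at most $m$ identifiers, some assignment to $\widehat P$ avoiding $I$ gives $X_h=c$. Such a label exists. Otherwise each label would be excluded by some set of at most $m$ identifiers. Since $n-qm\ge m$, some assignment avoids all $q$ sets, and it would produce no label at $h$.

Now take any occurrence of $\widehat P$, with any identifiers. Replace those within distance $t$ of $v_{2t+1}$ by unused ones so that $X_h=c$. The tip labels do not change, so they lie in $A$ and $B$. This proves (c), and the argument ends with $m\le C^kt^{k-1}$.

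**Remark 2 (quantum algorithms).** Apart from its failure probability, Section 4 uses only two properties of $\mathcal A$:

- The joint distribution of the outputs on a vertex set is determined by the radius-$t$ neighborhood of that set.
- Outputs at distance greater than $2t$ are independent.

Both hold for quantum-LOCAL algorithms without shared randomness or prior entanglement [1, 7]. So the lower bound in Theorem 1 holds for these algorithms too. This was known for $k=2$ and for regular trees without inputs [8], and with the weaker bound $n^{\Omega(1)}$ for general trees [7].
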